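\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\mT}{\mathcal T}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\GL}{GL}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title{On flex tangents along lines of the second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of the theorem of Rams and Sch\"utt on smooth
quartic surfaces with a line of the second kind, in any characteristic other than
$2$ and $3$. Both the criterion for Segre's decomposition and the normal forms
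are derived from one quadratic equation for the slope of the flex tangents.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of \cite{RS14}.
Let $X\subset\PP^3$ be a smooth quartic and $\ell\subset X$ a line. The cubics
residual to $\ell$ in the planes through $\ell$ are the fibers of an elliptic fibration
\begin{equation}\label{eq:fibration}
\pi:X\to\PP^1 .
\end{equation}
The map $\pi|_\ell$ has degree $3$, so its ramification divisor has degree $4$.
The multiplicities of this divisor make up the \emph{ramification type} $R$ of $\ell$,
which is one of $1^4$, $(2,1^2)$ and $2^2$. The following notion goes back to
Segre \cite{Segre}.

\begin{Definition}
The line $\ell$ is \emph{of the second kind} if it lies in the closure of the set of
flexes of the smooth fibers of $\pi$. Equivalently, a general point of $\ell$ is a
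flex of the fiber through it.
\end{Definition}

We say that $(X,\ell)$ arises from \emph{Segre's construction} if $X$ has an equation
\begin{equation}\label{eq:segre}
S+L_1L_2L_3L_4 ,
\end{equation}
where the quartic $S$ is a union of lines meeting $\ell$, and the planes
$L_1,\dots,L_4$ contain $\ell$. (Then $S$ is automatically a ruled quartic in the
classical sense with directrix $\ell$, and the planes are distinct; see
Lemma~\ref{lem:ruled}.) Segre asserted that all lines of the second kind arise in this
way. Rams and Sch\"utt showed that this fails, and that the deciding condition is:
\begin{equation}\label{eq:cond}
\text{every fiber of $\pi$ with only one point on $\ell$ has type $IV$.}
\end{equation}
Here type $IV$ means three distinct concurrent lines. They also found two families of
quartics containing the line $x_3=x_4=0$, namely
\begin{align*}
\mT:\quad & x_3x_1^3+x_4x_2^2(x_2-3cx_1)+h_1h_2\,x_1x_2
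   +\tfrac c3\,h_1h_2^2\,(cx_1+x_2)+g,\\
\mZ:\quad & x_3x_1^3+x_4x_2^3+q\,x_1x_2+g .
\end{align*}
Here $q$ and $g$ are forms in $x_3,x_4$ of degrees $2$ and $4$, and
\[
h_1=x_3-4c^3x_4,\qquad h_2=ax_3+(b+4ac^3)x_4
\]
with constants $a,b$ and $c\neq0$. Their theorem reads as follows.

\begin{theo}[{\cite[Thm.~1.2]{RS14}}]\label{thm}
Let $\ell$ be a line of the second kind of ramification type $R$ on a smooth quartic $X$.
\begin{itemize}
\item[(a)] The pair $(X,\ell)$ arises from Segre's construction if and only if
\eqref{eq:cond} holds.
\item[(b)] If $R=(2,1^2)$, then $X$ is projectively equivalent to a member of $\mT$;
if $R=2^2$, to a member of $\mZ$.
\item[(c)] For $R=1^4$ the pair always arises from Segre's construction. Among the smooth
quartics with a line of the second kind of type $(2,1^2)$, resp.\ $2^2$, those arising from
it have codimension $1$, resp.\ $2$.
\end{itemize}
\end{theo}

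The proof in \cite{RS14} follows Segre in decomposing a surface of degree at most eight
swept out by tangents to the fibers, and it treats the three ramification types separately.
It relies on the classification of ruled quartics, on eliminations that are not displayed,
and on the analysis of singular fibers in \cite{RS15} by base change, $3$-torsion sections
and Euler numbers (extended to singular K3 quartics in \cite{Veniani}).

None of this is needed below. A general fiber differs from the triangle of its three flex
tangents along $\ell$ by a multiple $\lambda$ of the cube of $\ell$, and $X$ has the shape
\eqref{eq:segre} as soon as $\lambda$ has no poles on the base. Now $\lambda$ is essentially
the norm of the slope $u$ of the flex tangent, and $u$ satisfies a quadratic equation which
controls its poles. This proves (a) for all ramification types at once
(Sect.~\ref{s:segre}). The same equation yields both $\mT$ and $\mZ$ in a few lines
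(Sect.~\ref{s:families}).

Several ingredients are known, though we prove all of them. The quadratic equation is a
form of the criterion $\mathfrak b_0=0$ of \cite[\S3]{RS20}. That the fibers are singular at
the ramification points (Lemma~\ref{lem:sing}) appears in \cite{Segre}, \cite{HT} and
\cite[Lemma~3.1]{RS14}, with other proofs. Lemma~\ref{lem:triangle} is classical
(cf.\ \cite{Salmon}), and it was Segre's idea to sweep out $S$ by flex tangents. The easy
implication of (a) is proved as in \cite[Lemma~4.5]{RS14}, and the coordinates in
Sect.~\ref{s:families} are chosen as in \cite[Lemma~6.1]{RS14}. The simplification comes from
the norm argument and from the way the quadratic equation is used.

\medskip

\emph{Conventions:} The ground field $\KK$ is algebraically closed of characteristic
$\neq2,3$. A form and its zero set are denoted by the same letter. We use freely that a smooth
quartic has reduced plane sections and only finitely many lines.

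\section{Technical preliminaries}\label{s:prel}

Let $\ell$ be the line $x_3=x_4=0$, and put $x=(x_1,x_2)$, $y=(x_3,x_4)$. We write the
equation of $X$ as
\[
f=A+B+C+D,
\]
with terms of bidegrees $(3,1)$, $(2,2)$, $(1,3)$, $(0,4)$ in $(x,y)$. A vector $y\neq0$
determines the plane $\{(x,zy)\}$ with coordinates $(x_1:x_2:z)$, in which $\ell$ is given by
$z=0$. We have $f(x,zy)=zF_y(x,z)$, where
\begin{equation}\label{eq:fiber}
F_y=A(x,y)+B(x,y)\,z+C(x,y)\,z^2+D(y)\,z^3
\end{equation}
is the fiber over $y$. Smoothness along $\ell$ says that the coefficients of $x_3$ and $x_4$ in
$A$ are coprime. So $A$ is irreducible, and $A=0$ is the graph of $\pi|_\ell$.

Suppose that $F_y$ meets $\ell$ in a single point $P$. Then every line in $F_y$ passes through
$P$. Since $F_y$ is reduced, we see that
\begin{equation}\label{eq:triple}
F_y\text{ has type }IV\iff P\text{ is a triple point of }F_y .
\end{equation}

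We dehomogenise by $x=(1,s)$ and $y=(t,1)$. Then $\pi|_\ell$ corresponds to the cubic extension
$\KK(t)\subset\KK(\ell)=\KK(s)$ defined by $A(s,t)=0$. A prime denotes the partial derivative
$\partial/\partial s$ of a polynomial in $s,t$; after differentiating, we regard such polynomials
as functions on $\ell$. Call a point of $\ell$ \emph{finite} if $s$ and $t$ are regular there.
Linear changes of $x$ and of $y$ make all points of $\ell$ in any given fiber finite.

Let $P=(s_0,t_0)$ be a finite point with ramification index $e\in\{1,2,3\}$. Then $A(s,t_0)$ has
an $e$-fold root at $s_0$, while $A(s,t)-A(s,t_0)$ is a multiple of $t-t_0$, which has order $e$
at $P$. By the assumption on the characteristic,
\begin{equation}\label{eq:orders}
\ord_PA'=e-1,\qquad\text{and}\qquad \ord_PA''=e-2\ \text{ if } e\ge2 .
\end{equation}
If $e=1$, the tangent to the fiber at $P$ is the line $s=s_0+u(P)z$, where
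\[
u:=-B/A'\in\KK(\ell).
\]

\begin{lemm}\label{lem:flex}
The line $\ell$ is of the second kind if and only if
\begin{equation}\label{eq:flex}
\tfrac12A''u^2+B'u+C=0\quad\text{in }\KK(\ell).
\end{equation}
\end{lemm}

\begin{proof}
Substitute the tangent $s=s_0+u(P)z$ at a general point $P$ into \eqref{eq:fiber}. The terms of
degree $0$ and $1$ in $z$ vanish, and the coefficient of $z^2$ is the value at $P$ of the left-hand
side of \eqref{eq:flex}.
\end{proof}

\begin{lemm}\label{lem:sing}
If $\ell$ is of the second kind, then $B$ vanishes at every ramification point $P$ of $\pi|_\ell$.
\end{lemm}

\begin{proof}
We may take $P$ finite, of index $e\geq2$. If $B(P)\neq0$, then by \eqref{eq:orders} the function
$u$ has a pole of order $e-1$ at $P$, and $A''u^2$ has a pole of order $2(e-1)-(e-2)=e$. But
$B'u+C$ has a pole of order at most $e-1$. This contradicts \eqref{eq:flex}.
\end{proof}

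\section{Segre's construction}\label{s:segre}

Throughout this section $\ell$ is of the second kind.

\begin{lemm}\label{lem:triangle}
Let $F(x,z)$ be a smooth plane cubic that meets the line $z=0$ in three distinct flexes. Let $T$ be
the product of the three flex tangents, scaled so that $T(x,0)=F(x,0)$. Then $F=T+\lambda z^3$ for
some $\lambda\in\KK$.
\end{lemm}

\begin{proof}
Write $F-T=\beta(x)z+\gamma(x)z^2+\lambda z^3$ with $\beta$ quadratic and $\gamma$ linear. On each of
the three tangents, $F-T$ vanishes to order three at the flex, and $z$ vanishes to order one. Hence
$\beta$ has three distinct zeroes, so $\beta=0$. The same reasoning then gives $\gamma=0$.
\end{proof}

For general $y$ we obtain a decomposition
\begin{equation}\label{eq:lambda}
F_y=T_y+\lambda(y)z^3 .
\end{equation}
The function $\lambda$ does not depend on the linear coordinates chosen for $x$ and for $y$. It is
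homogeneous of degree $4$, because $F_{\mu y}(x,z)=\mu F_y(x,\mu z)$. Let $\alpha(t)$ be the leading
coefficient and $s_1,s_2,s_3$ the roots of $A(s,t)$ as a polynomial in $s$. Then
\begin{equation}\label{eq:T}
T_{(t,1)}=\alpha(t)\prod_{i=1}^3\bigl(s-s_i-u(s_i)z\bigr),
\end{equation}
and comparing the coefficients of $z^3$ in \eqref{eq:lambda} gives
\begin{equation}\label{eq:norm}
\lambda(t,1)=D(t,1)+\alpha(t)\Nm_{\KK(\ell)/\KK(t)}(u).
\end{equation}
In particular, $\lambda$ is a rational function.

\begin{prop}\label{prop:if}
If \eqref{eq:cond} holds, then $(X,\ell)$ arises from Segre's construction.
\end{prop}

\begin{proof}
We claim that $\lambda$ has no pole at any point of $\PP^1$. Fix such a point, and choose coordinates
in which it is given by $t=t_0$ and all points $P\in\ell$ above it are finite. If $u$ is regular at
these points, then its norm is regular at $t_0$, and so is $\lambda$ by \eqref{eq:norm}. In view of
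\eqref{eq:orders} it thus suffices to show that
\[
\ord_PB\geq e-1
\]
for each $P=(s_0,t_0)$, where $e$ is the ramification index. This is trivial for $e=1$, and it is
Lemma~\ref{lem:sing} for $e=2$. If $e=3$, then $P$ is a triple point of its fiber by \eqref{eq:cond} and
\eqref{eq:triple}, so $(s-s_0)^2$ divides $B(s,t_0)$. As $t-t_0$ has order $3$ at $P$, we get
$\ord_PB\geq2$. This proves the claim.

Therefore $\lambda$ is a binary quartic form. Put $S:=f-\lambda$. Then $S(x,zy)=zT_y(x,z)$, so a general
plane through $\ell$ cuts $S$ in four lines. Being a product of linear forms is a closed condition, so
the same holds for every plane through $\ell$. Hence $S$ is a union of lines meeting $\ell$. Since $X$ is
not, we have $\lambda\neq0$, and factoring $\lambda=L_1L_2L_3L_4$ gives \eqref{eq:segre}.
\end{proof}

\begin{prop}\label{prop:onlyif}
If $(X,\ell)$ arises from Segre's construction, then \eqref{eq:cond} holds.
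\end{prop}

\begin{proof}
Let $f=S+\tilde\lambda(y)$ with $\tilde\lambda=L_1L_2L_3L_4$. The plane of $F_y$ cuts $S$ in $\ell$ and the
cubic $\tilde T_y=F_y-\tilde\lambda(y)z^3$, which does not contain $\ell$. A point of
$\tilde T_y\setminus\ell$ lies on a line in $S$ that meets $\ell$, and this line stays in the plane. So
$\tilde T_y$ splits into lines. If $F_y\cap\ell=\{P\}$, they all pass through $P$. Then $P$ is a triple point
of both $\tilde T_y$ and $z^3$, hence of $F_y$, and \eqref{eq:triple} applies.
\end{proof}

The last lemma of this section only serves to confirm that \eqref{eq:segre} has the properties implicit in
the classical terminology.

\begin{lemm}\label{lem:ruled}
In \eqref{eq:segre}, the quartic $S$ is irreducible and not a cone, and the planes $L_j$ are pairwise distinct.
\end{lemm}

\begin{proof}
The part of $S$ of lowest degree in $y$ is the irreducible quartic form $A$. So $S$ is irreducible, and it is
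smooth along $\ell$. A vertex of $S$ would thus lie off $\ell$, and would span with $\ell$ a plane contained in
$S$, which is absurd.

For general $y$, the three lines of $\tilde T_y$ in the previous proof are tangent to $F_y$ on $\ell$, so
$\tilde T_y=T_y$. By \eqref{eq:T}, the polynomial $S(x_1,x_2,t,1)$ splits into three factors over a separable
extension of $\KK(t)$, to which $\partial/\partial t$ extends. By the Leibniz rule, it vanishes with all three
partial derivatives at the common zero of two factors. Hence $\sing(S)$ contains a curve, and so it meets each
$L_j$. If $L_j$ were repeated, $X$ would be singular at such a point.
\end{proof}

\section{Ramification types $(2,1^2)$ and $2^2$}\label{s:families}

For these types we can pick two ramification points $P_1,P_2$ such that $P_1$ has index $3$. They lie in different
fibers. Choose coordinates with $P_1=(0:1:0:0)$ over $y=(1,0)$ and $P_2=(1:0:0:0)$ over $y=(0,1)$. After rescaling
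$x_3$ and $x_4$ we have
\begin{equation}\label{eq:A}
A=x_3x_1^3+x_4x_2^2(x_2-3cx_1),
\end{equation}
where $c\neq0$ for $R=(2,1^2)$ and $c=0$ for $R=2^2$. By a \emph{shear} we mean a substitution
$x_i\mapsto x_i+m_i(y)$, $i=1,2$, with linear forms $m_1,m_2$. Shears preserve $\ell$ and $A$.

\begin{prop}\label{prop:normal}
Let $X$ be smooth with $A$ as in \eqref{eq:A}. Then $\ell$ is of the second kind if and only if some shear takes $f$
into $\mT$ (for $c\neq0$), resp.\ into $\mZ$ (for $c=0$). This shear is unique.
\end{prop}

\begin{proof}
Write $B=q_1x_1^2+qx_1x_2+q_2x_2^2$ with quadratic forms $q_1,q,q_2$ in $y$. If $\ell$ is of the second kind, then
Lemma~\ref{lem:sing} at $P_2$ and $P_1$ gives $x_3\mid q_1$ and $x_4\mid q_2$. A shear adds
$m_1\,\partial A/\partial x_1+m_2\,\partial A/\partial x_2$ to $B$. It therefore adds $3x_3m_1$ to $q_1$ and
$3x_4(m_2-cm_1)$ to $q_2$, so exactly one shear achieves $q_1=q_2=0$.

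Thus, for both implications, we may assume that $B=qx_1x_2$. From $A=t+s^3-3cs^2$ and $B=qs$ we get on $\ell$
\[
u=-\frac{q}{3(s-2c)},\qquad \tfrac12A''=3(s-c),\qquad t-4c^3=-(s-2c)^2(s+c).
\]
Hence \eqref{eq:flex} reads
\[
C=\frac{q^2}{3(s-2c)}-\frac{(s-c)\,q^2}{3(s-2c)^2}
 =-\frac{c\,q^2}{3(s-2c)^2}=\frac{c\,q^2\,(c+s)}{3(t-4c^3)} .
\]
The outer terms have degree at most one in $s$ over $\KK(t)$, and $1,s$ are linearly independent over $\KK(t)$. So
$\ell$ is of the second kind if and only if
\begin{equation}\label{eq:C}
3h_1C=c\,q^2\,(cx_1+x_2),\qquad h_1=x_3-4c^3x_4,
\end{equation}
holds as an identity of polynomials. For $c=0$ this says $C=0$, which is the family $\mZ$ with $g=D$. For $c\neq0$ it
says that $q=h_1h_2$ for some linear form $h_2(y)$ and that $C=\frac c3h_1h_2^2(cx_1+x_2)$. Every linear form can be
written uniquely as $ax_3+(b+4ac^3)x_4$, so this is the family $\mT$.
\end{proof}

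\begin{lemm}\label{lem:IV}
A smooth member of $\mT$ satisfies \eqref{eq:cond} if and only if $a=0$. A smooth member of $\mZ$ satisfies
\eqref{eq:cond} if and only if $q(1,0)=q(0,1)=0$.
\end{lemm}

\begin{proof}
Put $q_0=q(1,0)$; on $\mT$, where $q=h_1h_2$, this equals $a$. In both families the fiber through $P_1$ is
\[
x_1^3+q_0\,x_1x_2z+\tfrac c3\,q_0^2\,(cx_1+x_2)z^2+g(1,0)z^3 .
\]
It has a triple point at $P_1$ if and only if $x_2$ does not occur, that is, if and only if $q_0=0$. On $\mT$ no other
fiber meets $\ell$ in a single point. On $\mZ$ there is one more, the fiber through $P_2$, and by symmetry it gives the
condition $q(0,1)=0$. We conclude by \eqref{eq:triple}.
\end{proof}

\begin{rem}
On $\mZ$ we have $u=-q/(3s)$ and $s^3=-t$, so \eqref{eq:norm} gives
\[
\lambda=g+\frac{q^3}{27x_3x_4}.
\]
The two poles are the obstruction to Segre's claim. When they cancel, $f-\lambda$ is the ruled quartic of
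\cite[Rem.~7.6]{RS14}.
\end{rem}

\section{Proof of Theorem \ref{thm}}

\subsubsection*{Proof of (a) and (b)}
Part (a) consists of Propositions \ref{prop:if} and \ref{prop:onlyif}. Part (b) follows from
Proposition~\ref{prop:normal}.

\subsubsection*{Proof of (c)}
For $R=1^4$ no fiber meets $\ell$ in a single point, so \eqref{eq:cond} is vacuous and (a) applies.

Let $R=(2,1^2)$ or $2^2$. A smooth quartic has finitely many lines and all lines in $\PP^3$ are projectively equivalent,
so we may compute the codimension among the equations $f$ with $\ell$ fixed. If $c\neq0$ in \eqref{eq:A}, rescaling $x_1$
and $x_3$ makes $c=1$. Hence the forms $A$ of type $R$ constitute a single orbit of $\GL_2\times\GL_2$, and we may fix $A$
as well.

By Proposition~\ref{prop:normal}, the equations in question are then parametrised bijectively by $\KK^4\times U$. Here
$\KK^4$ is the group of shears, and $U$ is the open set of smooth surfaces in the vector space of all $(a,b,g)$, resp.\
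$(q,g)$. By (a) and Lemma~\ref{lem:IV}, Segre's construction corresponds to $\KK^4\times(U\cap W)$ for a linear subspace $W$
of codimension $1$, resp.\ $2$.

It remains to see that $U\cap W\neq\emptyset$. Take $a=b=0$, resp.\ $q=0$, so that $f=A+g$, and let $g$ have four distinct
roots, none of them a branch point of the map $\ell\to\PP^1$ defined by $A$. Suppose that $(x,y)$ is a singular point. Then
$y\neq0$, and $\partial A/\partial x_1=\partial A/\partial x_2=0$ there. Euler's identity gives $A(x,y)=0$, hence $g(y)=0$. So
the cubic form $A(\cdot,y)$ has no multiple root, which forces $x=0$. But then both partial derivatives of $g$ vanish at $y$, a
contradiction. Thus $A+g$ is smooth, and the proof is complete. \qed

\end{document}
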